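\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\SEP}{\mathrm{SEP}}
\newcommand{\GUE}{\mathrm{GUE}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[The complexity of detecting robust entanglement]{On the complexity of detecting robust entanglement -- the optimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum state is robustly entangled if it stays entangled when mixed in equal parts with white noise. Aubrun and Szarek proved that a family of positive maps which detects every robustly entangled state on $\C^d\otimes\C^d$ has at least $\exp(cd^3/\log d)$ members, while $\exp(Cd^4)$ maps suffice. We close this gap by showing that the answer is $\exp(\Theta(d^4))$. On $\C^n\otimes\C^d$, with $d\geq n$ and $n$ larger than a universal constant, it is $\exp(\Theta(n^2d^2))$. The lower bound persists for maps of exponentially large output dimension, and it extends to the Schmidt number and to genuine multipartite entanglement. The states which escape detection are shifted GUE matrices, whose entanglement is certified by a correlated witness.
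\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By the Horodecki criterion \cite{HHH}, a bipartite state $\rho$ is entangled exactly when $(\Phi\otimes\id)(\rho)$ fails to be positive semidefinite for some positive map $\Phi$. For two qubits, or a qubit and a qutrit, the transposition is the only map one needs \cite{Wor,HHH}. For two qutrits no finite family of maps is enough \cite{Sko}, and in fact the set of separable states has no exact semidefinite description beyond the two smallest cases \cite{Faw}.

These obstructions concern states arbitrarily close to the boundary of the separable set. Aubrun and Szarek \cite{AS} asked the quantitative question which remains once such states are discarded. Call $\rho$ \emph{robustly entangled} if its average with the maximally mixed state is entangled. How many positive maps on $\M_d(\C)$ does it take to detect all robustly entangled states on $\C^d\otimes\C^d$? Using the Figiel--Lindenstrauss--Milman inequality \cite{FLM}, they proved the lower bound $\exp(cd^3/\log d)$. A volume argument gives the upper bound $\exp(Cd^4)$. The order of the exponent, which is the \emph{facial dimension} of the set of separable states, was left undetermined; see also \cite[Chapter 9]{ABMB}. To our knowledge, these have remained the best bounds.

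A separate line of work studies the entanglement of random matrices \cite{ASY,CHN,Nec}. Collins, Hayden and Nechita \cite{CHN} found that shifted GUE matrices can be entangled although their partial transpose is positive (PPT). Nechita \cite{Nec} developed the underlying idea into a general method: one tests a random state against a witness built from the \emph{same} random matrix. For a GUE matrix $G$ on $\C^n\otimes\C^d$ with $n\leq d$, the matrix $hI-G$ is a witness already for $h$ of order $1/\sqrt n$, and it detects $aI+G$ for $a$ up to order $\sqrt n$.

In this work, we show that such a correlated witness cannot be replaced by any family of tests chosen in advance, unless that family is essentially as large as a net of the whole state space. This determines the exponent in the problem of Aubrun and Szarek. Here is a summary; the precise statements, which allow more noise, are Corollaries \ref{cor:maps}, \ref{cor:obs}, \ref{cor:schmidt} and \ref{cor:gme}.

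\begin{theorem}
There are universal constants $c>0$ and $n_0$ such that the following holds for all $n_0\leq n\leq d$.
\begin{itemize}
\item The least number of entanglement witnesses, or of positive maps $\M_n(\C)\to\M_d(\C)$, needed to detect all robustly entangled states on $\C^n\otimes\C^d$ lies between
$$\exp(cn^2d^2)\qquad\text{and}\qquad 10^{n^2d^2}.$$
\item The lower bound still holds for positive maps $\M_n(\C)\to\M_m(\C)$ with $m\leq\exp(cnd)$, and for arbitrary linear matrix inequalities of size at most $\exp(cn)$.
\item The expectation values of $cn^2d^2$ fixed observables cannot certify the entanglement of all robustly entangled states.
\item The number of witnesses needed to certify robustly that the Schmidt number exceeds $r\leq cn$ is $\exp(\Theta(n^2d^2))$. For genuine multipartite entanglement on $(\C^n)^{\otimes k}$, it is $\exp(\Theta(n^{2k}))$, uniformly in $k\geq2$.
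\end{itemize}
\end{theorem}

Let us explain why $d^3$ is a natural barrier when $n=d$. For a fixed unit vector $v$, the witness $vv^*$ detects $aI+G$ with probability $\exp(-\Theta(a^2d^2))$, which is $\exp(-\Theta(d^3))$ for $a$ of order $\sqrt d$. A plain union bound over witnesses can therefore not go beyond $d^3$. On this rare event, however, $G$ has an atypically large norm. We show that after a few such atypical behaviors are excluded, once and for all witnesses, the probability drops to $\exp(-cd^4)$. The tool is a new sufficient condition for separability, Theorem \ref{thm:sep}. It implies that if two typical GUE matrices are close in Hilbert--Schmidt norm, then their difference is made separable by a shift much smaller than $\sqrt d$. Gaussian concentration does the rest.

Apart from the correlated witness of \cite{CHN,Nec}, we borrow ideas from operator space theory. Theorem \ref{thm:sep} involves a norm of the type of Pisier's $OH$ \cite{PisOH}, and the dyadic decomposition in its proof is in the spirit of the operator space Grothendieck theorem \cite{PS}. Quantum expanders were used by Pisier \cite{PisQE} to obtain lower bounds which are exponential in the square of the matrix size, for an operator space analogue of the number of facets. Related limitations of entanglement detection appear in \cite{CHKST,Lu}, where exact detection from expectation values is shown to require full tomography, and in \cite{LLCM}, which treats random induced states. Our results do not bound the size of general semidefinite programs with auxiliary variables, nor the running time of algorithms; for those questions, with additive error, see \cite{HNW,JWX,Mal}.

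Sections \ref{sec:gue} and \ref{sec:criteria} collect the facts we need on Gaussian matrices and on separability criteria, including the upper bound. Section \ref{sec:sufficient} proves the sufficient condition for separability, and Section \ref{sec:witness} treats the correlated witness. The two are combined in Section \ref{sec:families} into a lower bound for arbitrary convex criteria. Section \ref{sec:examples} applies it to witnesses, positive maps, matrix inequalities and observables, and Section \ref{sec:schmidt} to the Schmidt number and to multipartite systems.

\section{Gaussian random matrices and concentration}\label{sec:gue}

We write $\M_p=\M_p(\C)$, and $\M_p^{sa}$, $\M_p^+$ for its self-adjoint and positive semidefinite elements. On every matrix algebra, $\tau$ is the \emph{normalized} trace, $\|X\|_2=\tau(X^*X)^{1/2}$, and $\|X\|$ is the operator norm. The letters $c,C$ denote positive universal constants whose values may change from line to line.

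Let $(\sigma_j)_{j\leq p^2}$ be an orthonormal basis of the Euclidean space $(\M_p^{sa},\|\cdot\|_2)$. It satisfies
\begin{equation}\label{eq:basis}
\sum_j\sigma_jX\sigma_j=p^2\tau(X)I\qquad\forall X\in\M_p.
\end{equation}
A $\GUE_p$ matrix is $G=p^{-1}\sum_jg_j\sigma_j$, where the $g_j$ are independent standard real Gaussians. In other words, $pG$ is the standard Gaussian vector of $\M_p^{sa}$. We have $\E\|G\|^2\leq C$ (see \cite{Ver}), and $\Tr(YG)$ has variance $\Tr(Y^2)/p$ for $Y\in\M_p^{sa}$.

We use two known inequalities. The first is Gaussian concentration, in the form given in \cite{Mau}.

\begin{proposition}\label{prop:concentration}
Let $G$ be a $\GUE_p$ matrix, and let $A\subseteq\M_p^{sa}$ be a closed set of positive probability. For every $\eta>0$,
$$\Prob\Big(\min_{Y\in A}\|G-Y\|_2>\eta\Big)\leq\frac{\exp(-\eta^2p^2/4)}{\Prob(G\in A)}.$$
\end{proposition}

The second is due to Haagerup and Thorbj{\o}rnsen \cite{HT}; see \cite[Section 1]{PisSub} for this formulation. It is stated there for Ginibre matrices $Y$, and our version follows by writing a GUE matrix as $(Y+Y^*)/\sqrt2$. For $p=1$ it is the non-commutative Khintchine inequality.

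\begin{proposition}\label{prop:HT}
Let $(A_j)$ be a finite family in $\M_m^{sa}$, and let $(G_j)$ be independent $\GUE_p$ matrices. Then
$$\E\Big\|\sum_jA_j\otimes G_j\Big\|\leq C\left(1+\sqrt{\frac{\log m}{p}}\right)\Big\|\sum_jA_j^2\Big\|^{1/2}.$$
\end{proposition}

From now on, $2\leq n\leq d$, $D=nd$, and $G$ is a $\GUE_D$ matrix in $\M_n\otimes\M_d$. We identify $b\in\M_d$ with $I_n\otimes b$. Expanding along a basis of $\M_n^{sa}$ gives
\begin{equation}\label{eq:blocks}
G=\frac1n\sum_{j=1}^{n^2}\sigma_j\otimes G_j,\qquad G_j\text{ independent }\GUE_d\text{ matrices}.
\end{equation}
The matrices $G_j$ form a quantum expander. This is known \cite{Has,PisQE}, and we include the short proof of the version we need.

\begin{lemma}\label{lem:expander}
There is a random variable $\lambda\geq0$, with $\E\lambda\leq C/n$, such that for all $b,b'\in\M_d^+$,
$$\tau(b'GbG)\leq\tau(b')\tau(b)+\lambda\|b'\|_2\|b\|_2 .$$
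\end{lemma}
\begin{proof}
By \eqref{eq:blocks}, $\tau(b'GbG)=\tau(b'T(b))$, where $T(b)=n^{-2}\sum_jG_jbG_j$. By \eqref{eq:basis}, $\E T(b)=\tau(b)I$. Let $\lambda$ be the norm of $T-\E T$ as an operator on $(\M_d,\|\cdot\|_2)$.

The operator $n^2T$ is unitarily equivalent to $Q(G,G)$, where $Q(G,G')=\sum_jG_j\otimes\overline{G'_j}$. Let $G'$ be an independent copy of $G$. Then $U=(G+G')/\sqrt2$ and $V=(G-G')/\sqrt2$ are again independent GUE matrices, and
$$Q(G,G)-Q(G',G')=Q(U,V)+Q(V,U).$$
By Jensen's inequality, $n^2\E\lambda\leq2\,\E\|Q(U,V)\|$. Conditioning on $U$ and using Proposition \ref{prop:HT} with $m=p=d$, we bound this by $C\,\E\|\sum_jU_j^2\|^{1/2}\leq Cn$.
\end{proof}

\section{Separability criteria and robust entanglement}\label{sec:criteria}

It is convenient to work with cones, a state being a nonzero element of $\M_D^+$ up to scaling. Let $\SEP=\SEP_{n,d}$ be the convex cone generated by the matrices $vv^*$, where $v\in\C^n\otimes\C^d$ is a product vector. It is closed and contains $I$ in its interior \cite{GB}. We denote by $X^\Gamma$ the transpose of $X$ on the first factor, and we call $X$ PPT if $X\geq0$ and $X^\Gamma\geq0$.

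To cover the variants of Section \ref{sec:schmidt}, we let $\mathcal V$ be any compact set of unit vectors in $\C^n\otimes\C^d$ which contains all product unit vectors. Let $\mathcal S(\mathcal V)\supseteq\SEP$ be the closed convex cone generated by $\{vv^*:v\in\mathcal V\}$. A \emph{witness for $\mathcal V$} is a self-adjoint matrix $W$ with $\langle v,Wv\rangle\geq0$ for all $v\in\mathcal V$. It \emph{detects} $X$ if $\tau(WX)<0$. A nonzero witness has $\tau(W)>0$, and $X\notin\mathcal S(\mathcal V)$ if and only if some witness detects $X$. Witnesses for the set of product vectors are called \emph{block-positive}.

\begin{definition}
Let $\kappa\geq1$. A state $X$ is \emph{$\kappa$-robustly outside} $\mathcal S(\mathcal V)$ if
$$X+(\kappa-1)\tau(X)I\notin\mathcal S(\mathcal V).$$
When $\mathcal S(\mathcal V)=\SEP$, we say that $X$ is \emph{$\kappa$-robustly entangled}.
\end{definition}

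For a density matrix $\rho$, the condition says that $\kappa^{-1}\rho+(1-\kappa^{-1})I/D$ lies outside the cone. The notion of \cite{AS} is the case $\kappa=2$. The upper bound is a standard covering argument.

\begin{proposition}\label{prop:upper}
Assume that $\mathcal V$ is invariant under an irreducible group of unitaries. Then there are at most $10^{D^2}$ witnesses for $\mathcal V$ which together detect every state that is $2$-robustly outside $\mathcal S(\mathcal V)$.
\end{proposition}
\begin{proof}
Let $\mathcal W$ be the set of traceless $Y$ such that $I+Y$ is a witness. It is a convex body of dimension $\ell=D^2-1$. Its centroid commutes with the group, hence it is $0$. By the Milman--Pajor inequality \cite{MP}, the body $B=\mathcal W\cap(-\mathcal W)$ then has volume at least $2^{-\ell}\operatorname{vol}\mathcal W$.

Choose a maximal family $Y_1,\dots,Y_N\in\mathcal W$ such that the sets $Y_i+B/4$ are disjoint. These sets lie in $\frac54\mathcal W$, so $N\leq10^\ell$. By maximality, $\mathcal W\subseteq\{Y_i\}+\frac12\mathcal W$. Therefore $\max_{\mathcal W}f\leq2\max_if(Y_i)$ for every linear form $f$.

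If $\tau(X)=1$ and $X+I\notin\mathcal S(\mathcal V)$, then $-\tau(YX)>2$ for some $Y\in\mathcal W$. Hence $-\tau(Y_iX)>1$ for some $i$, that is, $I+Y_i$ detects $X$.
\end{proof}

Our lower bound applies to any convex test which accepts all separable states. The only feature of the test that matters is how it performs on a shifted GUE matrix.

\begin{definition}
A \emph{criterion} is a closed convex cone $\mathcal C$ with $\SEP\subseteq\mathcal C\subseteq\M_D^{sa}$. It \emph{detects} the matrices which do not belong to it. We say that $\mathcal C$ has \emph{threshold at most $t$} if
$$\Prob(tI+G\in\mathcal C)\geq\frac12 .$$
\end{definition}

For example, a witness $W$ defines the criterion $\{X:\tau(WX)\geq0\}$. It has threshold at most $0$, because $G$ and $-G$ have the same distribution.

\section{Separability -- a perturbation criterion}\label{sec:sufficient}

For $H\in\M_D^{sa}$, define
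$$\|H\|_{\sep}=\sup\{|\tau(WH)|\ :\ W\text{ block-positive},\ \tau(W)=1\}.$$
By duality, $tI+H\in\SEP$ whenever $t\geq\|H\|_{\sep}$. We shall estimate this norm in terms of
$$\Lambda(H)=\max(\|H\|,\|H^\Gamma\|)\qquad\text{and}\qquad q(H)=\sup\{\tau(bHbH)^{1/2}\ :\ b\in\M_d^+,\ \|b\|_2\leq1\}.$$
Note that $\tau(b'HbH)=\|b'^{1/2}Hb^{1/2}\|_2^2$. This expression is therefore increasing in $b,b'\geq0$, and its square root is a seminorm in $H$.

\begin{theorem}\label{thm:sep}
For every $H\in\M_D^{sa}$,
$$\|H\|_{\sep}\leq60\sqrt{n\,\Lambda(H)\,q(H)}.$$
\end{theorem}

For $X\in\M_n\otimes\M_d$, write $X=\sum_{i,j\leq n}E_{ij}\otimes X_{ij}$. In the next two lemmas, $W$ is a block-positive matrix with $\tau(W)=1$, and
$$\beta=\frac1n\sum_iW_{ii}\in\M_d^+$$
is its marginal, so that $\tau(\beta)=1$. We start by splitting $W$ along pairs of basis vectors of $\C^n$. This is a familiar way of proving separability; compare \cite{GB,CHN}.

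\begin{lemma}\label{lem:slices}
For every $L\in\M_n\otimes\M_d$, not necessarily self-adjoint,
\begin{equation}\label{eq:slices}
|\tau(WL)|^2\leq2\sum_{i,j}\tau\big((W_{ii}+W_{jj})L_{ji}^*L_{ji}\big).
\end{equation}
\end{lemma}
\begin{proof}
Put $P_{ij}=W_{ii}+W_{jj}$. For $i\neq j$, block-positivity applied to the vector $e_i+ze_j$ gives $P_{ij}+zW_{ij}+\bar zW_{ij}^*\geq0$ whenever $|z|=1$. Taking $z=\pm1$ and $z=\pm\sqrt{-1}$, we see that the real and imaginary parts of $W_{ij}$ lie between $-P_{ij}/2$ and $P_{ij}/2$. Hence $W_{ij}=P_{ij}^{1/2}K_{ij}P_{ij}^{1/2}$ with $\|K_{ij}\|\leq1$. This also holds for $i=j$. It follows that
$$|\tau(W_{ij}L_{ji})|\leq\|K_{ij}P_{ij}^{1/2}\|_2\,\|L_{ji}P_{ij}^{1/2}\|_2\leq\tau(P_{ij})^{1/2}\,\tau(P_{ij}L_{ji}^*L_{ji})^{1/2}.$$
Since $\tau(WL)=\frac1n\sum_{i,j}\tau(W_{ij}L_{ji})$ and $\sum_{i,j}\tau(P_{ij})=2n^2$, the Cauchy--Schwarz inequality gives \eqref{eq:slices}.
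\end{proof}

The right hand side of \eqref{eq:slices} still depends on the individual blocks $W_{ii}$. Averaging over the basis, and using the lemma a second time, we replace them by the marginal.

\begin{lemma}\label{lem:marginal}
For every $L\in\M_n\otimes\M_d$, with $\Lambda=\max(\|L\|,\|L^\Gamma\|)$,
$$|\tau(WL)|^2\leq12\,n\,\Lambda\,\tau(\beta L^*L)^{1/2}.$$
\end{lemma}
\begin{proof}
First, let $S$ be any matrix with $0\leq S\leq\Lambda^2I$, and put
$$s=\tau(\beta S)=\frac1{n^2}\sum_{i,j}\tau(W_{jj}S_{ii}).$$
All the terms of this sum are non-negative, and $s\leq\Lambda^2$. Moreover, $\sum_jS_{ji}^*S_{ji}=(S^2)_{ii}\leq\Lambda^2S_{ii}$, so that in particular $S_{ji}^*S_{ji}\leq\Lambda^2S_{ii}$ for each $j$. Lemma \ref{lem:slices} applied to $S$ gives
$$|\tau(WS)|^2\leq2\Lambda^2\sum_i\tau(W_{ii}S_{ii})+2\Lambda^2\sum_{i,j}\tau(W_{jj}S_{ii})\leq4\Lambda^2n^2s.$$
Let $U$ be a Haar unitary in $\M_n$, and write $X^U=(U\otimes I)^*X(U\otimes I)$. A uniform unit vector $x\in\C^n$ satisfies $\E(xx^*\otimes xx^*)=(I+F)/(n(n+1))$, where $F$ is the flip. Therefore
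\begin{equation}\label{eq:average}
\E\sum_i\tau\big((W^U)_{ii}(S^U)_{ii}\big)=\frac{n^2s+n\,\tau(WS)}{n+1}\leq ns+2n\Lambda\sqrt s\leq3n\Lambda\sqrt s .
\end{equation}

Now take $S=L^*L$ and $S'=(L^\Gamma)^*L^\Gamma$. Both lie between $0$ and $\Lambda^2I$, and
$$\tau(\beta S)=\tau(\beta S')=\frac1n\sum_{i,j}\tau(\beta L_{ij}^*L_{ij})=:s.$$
Inequality \eqref{eq:slices} can be rewritten as
$$|\tau(WL)|^2\leq2\sum_i\tau(W_{ii}S_{ii})+2\sum_j\tau\big((W^\Gamma)_{jj}S'_{jj}\big).$$
Apply it to the pair $(W^U,L^U)$. The left hand side does not change. Since $(X^U)^\Gamma=(X^\Gamma)^{\bar U}$, the pair $(W,S)$ is conjugated by $U$ and the pair $(W^\Gamma,S')$ by $\bar U$. The matrix $W^\Gamma$ is block-positive, with the same marginal $\beta$. Thus \eqref{eq:average} bounds the expectation of each of the two sums by $3n\Lambda\sqrt s$.
\end{proof}

The weight $\beta$ appears in Lemma \ref{lem:marginal} on one side of $L$ only. We exploit this by cutting $H$ into diagonals, each oriented so that the smaller eigenvalues of $\beta$ are the ones that count.

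\begin{proof}[Proof of Theorem \ref{thm:sep}]
Fix a block-positive $W$ with $\tau(W)=1$. Replacing $W$ by $(1-t)W+tI$ and letting $t\to0$, we may assume that $\beta$ is invertible. For $k\in\mathbb Z$, let $p_k$ be the spectral projection of $\beta$ for the interval $[4^k,4^{k+1})$. For $l\geq0$, set
$$L_l=\sum_kp_{k+l}Hp_k,\qquad\text{so that}\qquad H=L_0+\sum_{l\geq1}(L_l+L_l^*).$$
The summands of $L_l$ have orthogonal ranges and orthogonal supports, so $\|L_l\|\leq\|H\|$. The projections act on the second factor, so we also have $\|L_l^\Gamma\|\leq\|H^\Gamma\|$.

Let $b=\beta^{1/2}$. Then $\|b\|_2=1$ and $b\geq\sum_k2^kp_k$, whence
$$q(H)^2\geq\tau(bHbH)\geq\sum_k2^{2k+l}\,\tau(p_kHp_{k+l}H).$$
On the other hand, $L_l^*L_l=\sum_kp_kHp_{k+l}Hp_k$, and so
$$\tau(\beta L_l^*L_l)\leq\sum_k4^{k+1}\,\tau(p_kHp_{k+l}H)\leq4\cdot2^{-l}q(H)^2 .$$
Lemma \ref{lem:marginal} now gives $|\tau(WL_l)|\leq2^{-l/4}\sqrt{24\,n\,\Lambda(H)\,q(H)}$. The same bound holds for $L_l^*$, because $\tau(WL_l^*)=\overline{\tau(WL_l)}$. We conclude by noting that $\sqrt{24}\,\big(1+2\sum_{l\geq1}2^{-l/4}\big)<60$.
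\end{proof}

For a GUE matrix, $\Lambda$ and $q$ are both of order $1$. The next corollary says that $q$, and hence $\|\cdot\|_{\sep}/\sqrt n$, is small for any matrix which is as regular as a GUE matrix but has a small Hilbert--Schmidt norm.

\begin{corollary}\label{cor:perturbation}
There are universal constants $1\leq R\leq C_0$ with the following property. If $C_0n^{-1/4}\leq\alpha\leq1$, then there is a norm $\nu\geq\Lambda$ on $\M_D^{sa}$ such that $\E\,\nu(G)\leq R/20$ and
$$\nu(H)\leq R\quad\text{and}\quad\|H\|_2\leq(\alpha/C_0)^6\qquad\implies\qquad\|H\|_{\sep}\leq\alpha\sqrt n .$$
\end{corollary}
\begin{proof}
For $1\leq K\leq n$, consider the seminorm
$$q_K(H)=\sup\big\{\tau(b'HbH)^{1/2}\ :\ b,b'\in\M_d^+,\ \|b\|_2\leq1,\ \|b'\|_2\leq1,\ \tau(b)\leq1/K\big\},$$
and put $\nu=\Lambda+\sqrt K\,q_K$. Lemma \ref{lem:expander} gives $\E\,q_K(G)^2\leq1/K+C/n\leq C/K$. The partial transposition is an isometry of $\M_D^{sa}$, so $G^\Gamma$ is a GUE matrix and $\E\Lambda(G)\leq C$. Hence $\E\,\nu(G)\leq R/20$ for a universal constant $R\geq1$, which does not depend on $K$.

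Let $b\in\M_d^+$ with $\|b\|_2\leq1$. Write $b=b_1+b_2$, where $b_1$ is the part of $b$ with eigenvalues at most $K$. Then $\tau(b_2)\leq\tau(b^2)/K\leq1/K$, and
$$\tau(bHbH)=\tau(b_1Hb_1H)+\tau(b_1Hb_2H)+\tau(bHb_2H)\leq K^2\|H\|_2^2+2q_K(H)^2 .$$
If $\nu(H)\leq R$ and $\|H\|_2\leq K^{-3/2}$, this shows that $q(H)^2\leq(1+2R^2)/K$. By Theorem \ref{thm:sep},
$$\|H\|_{\sep}\leq C_0K^{-1/4}\sqrt n,\qquad\text{where}\qquad C_0=60\sqrt R\,(1+2R^2)^{1/4}\geq 60R.$$
It remains to choose $K=(C_0/\alpha)^4$, which lies in $[1,n]$ by assumption.
\end{proof}

\section{Entanglement -- the correlated witness}\label{sec:witness}

We now show that $aI+G$ is robustly entangled when $a$ is a small multiple of $\sqrt n$. The argument is that of \cite[Sections 8 and 9]{Nec}, see also \cite{CHN}. We give it in a non-asymptotic form, valid for all $n$ and $d$. Put
$$w(\mathcal V)=\E\max_{v\in\mathcal V}|\langle v,Gv\rangle|.$$

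\begin{proposition}\label{prop:witness}
Let $D\geq6$ and $\kappa\geq1$. Assume that $a\geq4w(\mathcal V)$ and $\kappa\,a\,w(\mathcal V)\leq1/50$, and let $X=aI+G$. Then, with probability at least $1/2$,
$$X+(\kappa-1)\tau(X)I\notin\mathcal S(\mathcal V).$$
\end{proposition}
\begin{proof}
Let $h=\max_{v\in\mathcal V}|\langle v,Gv\rangle|$, so that $W=hI-G$ is a witness for $\mathcal V$. By Markov's inequality, $h\leq4w(\mathcal V)\leq a$ with probability at least $3/4$. The variable $\tau(G^2)$ has mean $1$ and variance $2/D^2$, so $\tau(G^2)\geq1/2$ with probability at least $3/4$. Assume that both events occur.

Since $\mathcal V$ contains an orthonormal basis, $t=\tau(G)$ satisfies $|t|\leq h$. We have $X+(\kappa-1)\tau(X)I=a'I+G$, where $a'=\kappa a+(\kappa-1)t\in[0,2\kappa a]$. Therefore
$$\tau\big(W(a'I+G)\big)=a'(h-t)+ht-\tau(G^2)\leq5\kappa ah-\frac12\leq20\kappa a\,w(\mathcal V)-\frac12<0.\qedhere$$
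\end{proof}

The following estimates are standard. A unit vector of $(\C^n)^{\otimes k}$ is called \emph{biproduct} if it is a product vector across some non-trivial bipartition of the $k$ factors.

\begin{lemma}\label{lem:width}
There is a universal constant $\gamma\geq1$ such that:
\begin{enumerate}[(i)]
\item the set $\mathcal V_r$ of unit vectors of Schmidt rank at most $r$ in $\C^n\otimes\C^d$ satisfies $w(\mathcal V_r)\leq\gamma\sqrt{r/n}$;
\item the set $\mathcal V_{\mathrm{bi}}$ of biproduct vectors in $(\C^n)^{\otimes k}$, $k\geq2$, satisfies $w(\mathcal V_{\mathrm{bi}})\leq\gamma/\sqrt n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z_v=\langle v,Gv\rangle$, and let $g$ be a standard Gaussian vector of $\C^D\simeq\mathbb R^{2D}$. For unit vectors $u,v$,
$$\E(Z_u-Z_v)^2=\frac2D\big(1-|\langle u,v\rangle|^2\big)\leq\frac2D|u-v|^2 .$$
The Sudakov--Fernique inequality \cite{Ver} gives $\E\max_{\mathcal V}Z_v\leq\sqrt{2/D}\;\E\max_{\mathcal V}|\langle g,v\rangle|$. For any $v_0\in\mathcal V$ we have $\max|Z_v|\leq|Z_{v_0}|+\max Z_v-\min Z_v$, and so
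$$w(\mathcal V)\leq D^{-1/2}\Big(1+3\,\E\max_{v\in\mathcal V}|\langle g,v\rangle|\Big).$$

For (i), view $g$ as an $n\times d$ matrix. Then $|\langle g,v\rangle|\leq\sqrt r\,\|g\|$ on $\mathcal V_r$, and $\E\|g\|\leq C\sqrt d$.

For (ii), the maximum is the largest operator norm among fewer than $2^k$ such reshapings of $g$. Each of these norms has mean at most $C\sqrt{D/n}$, and is a $1$-Lipschitz function of $g$. By Gaussian concentration, their maximum has mean at most $C\sqrt{D/n}+C\sqrt k$. Finally, $k\leq n^{k-1}=D/n$.
\end{proof}

\section{Families of criteria}\label{sec:families}

Suppose that a criterion accepts half of the shifted GUE matrices. We show that, after doubling the shift, it accepts all the typical ones except for a fraction $\exp(-cD^2)$. The meaning of ``typical'' does not depend on the criterion, and this is what allows a union bound.

\begin{theorem}\label{thm:undetected}
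Let $C_0n^{-1/4}\leq\alpha\leq1$ and $\eta=(\alpha/C_0)^6$. Let $\mathcal C_1,\dots,\mathcal C_N$ be criteria with threshold at most $\alpha\sqrt n$, where $N\leq\exp(\eta^2D^2/8)$. Then, with probability at least $3/4$, the matrix $2\alpha\sqrt n\,I+G$ is PPT and belongs to every $\mathcal C_i$.
\end{theorem}
\begin{proof}
Let $\nu$ be the norm from Corollary \ref{cor:perturbation}, and let $\Omega=\{Y:\nu(Y)\leq R/2\}$. By Markov's inequality, $\Prob(G\in\Omega)\geq9/10$. Hence each of the closed sets
$$A_i=\{Y\in\Omega\ :\ \alpha\sqrt n\,I+Y\in\mathcal C_i\}$$
has probability at least $1/4$. By Proposition \ref{prop:concentration}, $G$ belongs to $\Omega$ and lies within distance $\eta$ of every $A_i$, except with probability
$$\frac1{10}+4N\exp(-\eta^2D^2/4)\leq\frac1{10}+4\exp(-\eta^2D^2/8)\leq\frac14 .$$
In the last step we used $\eta^2D^2\geq n^{-3}n^4\geq C_0^4\geq60^4$.

On this event, fix $i$ and write $G=Y+H$, with $Y\in A_i$ and $\|H\|_2\leq\eta$. Since $G$ and $Y$ both lie in $\Omega$, we have $\nu(H)\leq R$. Corollary \ref{cor:perturbation} gives $\|H\|_{\sep}\leq\alpha\sqrt n$, and therefore
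$$2\alpha\sqrt n\,I+G=(\alpha\sqrt n\,I+Y)+(\alpha\sqrt n\,I+H)\in\mathcal C_i+\SEP\subseteq\mathcal C_i .$$
The matrix is PPT because $\Lambda(G)\leq R\leq C_0\leq\alpha\sqrt n$.
\end{proof}

Together with the correlated witness, this yields our main result.

\begin{theorem}\label{thm:main}
There is a universal constant $c>0$ such that the following holds. Let $n\leq d$ and $2\leq\kappa\leq cn^{1/4}$, and assume that $w(\mathcal V)\leq\gamma/\sqrt n$. Let $\mathcal C_1,\dots,\mathcal C_N$ be criteria with threshold at most $\sqrt n/(100\gamma\kappa)$. If
$$N\leq\exp\big(c\,n^2d^2/\kappa^{12}\big),$$
then some PPT state is $\kappa$-robustly outside $\mathcal S(\mathcal V)$ and is detected by none of the $\mathcal C_i$.
\end{theorem}
\begin{proof}
Take $\alpha=1/(100\gamma\kappa)$ and $a=2\alpha\sqrt n$. For $c$ small enough, the hypotheses of Theorem \ref{thm:undetected} hold. So do those of Proposition \ref{prop:witness}: we have $\kappa\,a\,w(\mathcal V)\leq1/50$, and $a\geq4w(\mathcal V)$ as soon as $n\geq200\gamma^2\kappa$, which follows from $n\geq(\kappa/c)^4$. With probability at least $1/4$, the matrix $aI+G$ satisfies both conclusions.
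\end{proof}

By Lemma \ref{lem:width} with $r=1$, the theorem applies to $\mathcal S(\mathcal V)=\SEP$.

\section{Positive maps, matrix inequalities and observables}\label{sec:examples}

It remains to check that the usual tests have small thresholds. A \emph{linear matrix inequality of size $m$} is a criterion of the form $\{X:\mathcal L(X)\geq0\}$, where $\mathcal L:\M_D^{sa}\to\M_m^{sa}$ is linear and maps $\SEP$ into $\M_m^+$.

\begin{proposition}\label{prop:thresholds}
Let $\Phi:\M_n\to\M_m$ and $\Psi:\M_d\to\M_m$ be positive maps.
\begin{enumerate}[(i)]
\item The criterion $(\Phi\otimes\id)(X)\geq0$ has threshold at most $C(1+\sqrt{(\log m)/d})$.
\item The criterion $(\id\otimes\Psi)(X)\geq0$ has threshold at most $C(1+\sqrt{(\log m)/n})$.
\item Any linear matrix inequality of size $m$ has threshold at most $C(1+\sqrt{\log m})$.
\end{enumerate}
\end{proposition}
\begin{proof}
Each criterion has the form $\mathcal L(X)\geq0$. Since $I$ is interior to $\SEP$, every $\mathcal L(X)$ is supported on the range of $\mathcal L(I)$. Restricting to this range and conjugating by $\mathcal L(I)^{-1/2}$, we may assume that $\mathcal L(I)=I$. In cases (i) and (ii), this amounts to making $\Phi$ and $\Psi$ unital. By Markov's inequality, the threshold is then at most $2\,\E\|\mathcal L(G)\|$.

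(i) By \eqref{eq:blocks}, $\mathcal L(G)=\sum_jn^{-1}\Phi(\sigma_j)\otimes G_j$. Kadison's inequality \cite{Kad} and \eqref{eq:basis} give
$$\sum_j\Phi(\sigma_j)^2\leq\Phi\Big(\sum_j\sigma_j^2\Big)=n^2I.$$
We conclude by Proposition \ref{prop:HT} with $p=d$.

(ii) The proof is the same, with the two factors exchanged.

(iii) Choose orthonormal bases $(\sigma_j)$ of $\M_n^{sa}$ and $(\sigma'_k)$ of $\M_d^{sa}$ which contain the identity. Then $\mathcal L(G)=\sum_{j,k}g_{jk}A_{jk}$, with $A_{jk}=\mathcal L(\sigma_j\otimes\sigma'_k)/D$. Let $P=xx^*\otimes yy^*$, where $x,y$ are independent uniform unit vectors. We have
$$\mathcal L(P)=\sum_{j,k}\langle x,\sigma_jx\rangle\langle y,\sigma'_ky\rangle A_{jk}.$$
The scalar coefficients are pairwise orthogonal random variables, with second moments at least $1/((n+1)(d+1))\geq1/(4D)$. Both $P$ and $I-P$ are separable, so $0\leq\mathcal L(P)\leq I$. Hence
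$$\frac1{4D}\sum_{j,k}A_{jk}^2\leq\E\,\mathcal L(P)^2\leq\E\,\mathcal L(P)=\frac ID .$$
We conclude by Proposition \ref{prop:HT} with $p=1$.
\end{proof}

We can now answer the question of Aubrun and Szarek.

\begin{corollary}\label{cor:maps}
There is a universal constant $c>0$ such that the following holds for $n\leq d$ and $2\leq\kappa\leq cn^{1/4}$. Consider a family of $N$ tests, each of which is
\begin{itemize}
\item an entanglement witness, or
\item a positive map $\M_n\to\M_m$ on the first factor, with $\log m\leq cnd/\kappa^2$, or
\item a positive map $\M_d\to\M_m$ on the second factor, with $\log m\leq cn^2/\kappa^2$, or
\item a linear matrix inequality of size $m$, with $\log m\leq cn/\kappa^2$.
\end{itemize}
If the family detects all $\kappa$-robustly entangled state on $\C^n\otimes\C^d$, or even just the PPT ones, then
$$N>\exp\big(c\,n^2d^2/\kappa^{12}\big).$$
Conversely, $10^{n^2d^2}$ witnesses, or as many positive maps $\M_n\to\M_d$, detect all such states.
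\end{corollary}
\begin{proof}
For $c$ small enough, Proposition \ref{prop:thresholds} shows that every test in the family has threshold at most $\sqrt n/(100\gamma\kappa)$. The lower bound is then Theorem \ref{thm:main}.

The upper bound is Proposition \ref{prop:upper} for the group of local unitaries, since $\kappa$-robustly entangled states are $2$-robustly entangled. To pass from witnesses to maps, associate with a block-positive $W$ the positive map $\Phi(A)=\big((\Tr\otimes\id)[W(A\otimes I)]\big)^\top$. With $\omega=\sum_{i\leq d}e_i\otimes e_i$, one has $\langle\omega,(\Phi\otimes\id)(X)\omega\rangle=\Tr(WX)$. Thus $\Phi$ detects every state that $W$ detects.
\end{proof}

For $n=d$ and $\kappa=2$, the number of positive maps on $\M_d$ needed in \cite{AS} is therefore $\exp(\Theta(d^4))$. In geometric terms, fix $\kappa\geq2$ and consider a polytope which contains the separable density matrices, and is contained in their dilation by $\kappa$ about $I/D$. Its facets are witnesses which detect all $\kappa$-robustly entangled states. Hence, for large $d$, the facial dimension of the set of separable states on $\C^d\otimes\C^d$ is $\Theta(d^4)$, the same order as its dimension.

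We turn to non-linear tests based on a fixed set of observables. Let $V\subseteq\M_D^{sa}$ be a subspace containing $I$. We say that $V$ \emph{certifies the entanglement} of $X$ if no separable matrix has the same inner products as $X$ with all the elements of $V$. This is the strongest conclusion one can draw from these expectation values, whatever the post-processing.

\begin{corollary}\label{cor:obs}
There is a universal constant $c>0$ such that the following holds for $n\leq d$ and $2\leq\kappa\leq cn^{1/4}$. Put $M=cn^2d^2/\kappa^{12}$. Given at most $e^M$ subspaces containing $I$, each of dimension at most $M+1$, there is a $\kappa$-robustly entangled state whose entanglement is certified by none of them.
\end{corollary}
\begin{proof}
A subspace $V$ certifies the entanglement of $X$ exactly when $X\notin\SEP+V^\perp$. This cone is closed, because $\SEP\cap V^\perp=\{0\}$, so it is a criterion. Let $\pi$ be the orthogonal projection onto $V$, and let $\alpha=1/(100\gamma\kappa)$. Let $\nu$ be the norm from Corollary \ref{cor:perturbation}.

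Since $\pi G=\E[G\,|\,\pi G]$, Jensen's inequality gives $\E\,\nu(\pi G)\leq R/20$. Also, $\E\|\pi G\|_2^2=\dim V/D^2$, which is at most $(\alpha/C_0)^{12}/4$ if $c$ is small enough. By Markov's inequality and Corollary \ref{cor:perturbation}, we have $\|\pi G\|_{\sep}\leq\alpha\sqrt n$ with probability at least $1/2$. In that case,
$$\alpha\sqrt n\,I+G=(\alpha\sqrt n\,I+\pi G)+(G-\pi G)\in\SEP+V^\perp .$$
The threshold is thus at most $\alpha\sqrt n$, and Theorem \ref{thm:main} applies.
\end{proof}

Two quantitative points are left open. We have not tried to optimize the power of $\kappa$. Also, Corollary \ref{cor:maps} shows that a \emph{single} positive map on $\M_d$ which detects all robustly entangled states on $\C^d\otimes\C^d$ needs output dimension at least $\exp(cd^2)$, while a direct sum of maps achieves $\exp(Cd^4)$. We do not determine the exponent in that model.

\section{Schmidt number and genuine multipartite entanglement}\label{sec:schmidt}

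A state has \emph{Schmidt number} at most $r$ if it belongs to $\mathcal S(\mathcal V_r)$. A state on $(\C^n)^{\otimes k}$ is \emph{genuinely multipartite entangled} if it lies outside $\mathcal S(\mathcal V_{\mathrm{bi}})$. In both cases, the cone contains the separable cone of a suitable bipartition, and the correlated witness is still available. Theorem \ref{thm:main} therefore applies directly.

\begin{corollary}\label{cor:schmidt}
There is a universal constant $c>0$ such that the following holds for $n\leq d$, $\kappa\geq2$ and $1\leq r\leq cn/\kappa^4$. The least number of witnesses for $\mathcal V_r$ needed to detect all states that are $\kappa$-robustly outside $\mathcal S(\mathcal V_r)$ lies between $\exp(cn^2d^2/\kappa^{12})$ and $10^{n^2d^2}$.
\end{corollary}
\begin{proof}
The upper bound is Proposition \ref{prop:upper}. For the lower bound, assume first that $n=n'r$, and regroup the tensor factors as
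$$\C^n\otimes\C^d=\C^{n'}\otimes(\C^r\otimes\C^d).$$
A product vector for the bipartition on the right has Schmidt rank at most $r$ for the bipartition on the left. Hence $\mathcal V_r$ contains the product unit vectors of $\C^{n'}\otimes\C^{rd}$, and each witness for $\mathcal V_r$ defines a criterion for this bipartition, with threshold at most $0$. By Lemma \ref{lem:width}, $w(\mathcal V_r)\leq\gamma/\sqrt{n'}$. We apply Theorem \ref{thm:main} with the dimensions $(n',rd)$, whose product is still $nd$.

In general, let $n'=\lfloor n/r\rfloor\geq n/(2r)$, and compress the witnesses to $\C^{n'r}\otimes\C^d$. The previous case gives an undetected state $X$ on this subspace, and we extend it by zero to a state $\widetilde X$. Note that $\tau(\widetilde X)\leq\tau(X)$. If $\widetilde X+(\kappa-1)\tau(\widetilde X)I$ had Schmidt number at most $r$, then compressing it and adding a non-negative multiple of $I$ would give the same for $X+(\kappa-1)\tau(X)I$. So $\widetilde X$ is $\kappa$-robustly outside $\mathcal S(\mathcal V_r)$, and it is undetected.
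\end{proof}

\begin{corollary}\label{cor:gme}
There is a universal constant $c>0$ such that the following holds for all $k\geq2$ and $2\leq\kappa\leq cn^{1/4}$. The least number of witnesses for $\mathcal V_{\mathrm{bi}}$ needed to detect all states on $(\C^n)^{\otimes k}$ that are $\kappa$-robustly outside $\mathcal S(\mathcal V_{\mathrm{bi}})$ lies between $\exp(cn^{2k}/\kappa^{12})$ and $10^{n^{2k}}$.
\end{corollary}
\begin{proof}
The set $\mathcal V_{\mathrm{bi}}$ contains the product unit vectors of $\C^n\otimes\C^{n^{k-1}}$, and $w(\mathcal V_{\mathrm{bi}})\leq\gamma/\sqrt n$ by Lemma \ref{lem:width}. The lower bound is Theorem \ref{thm:main} with $d=n^{k-1}$. The upper bound is Proposition \ref{prop:upper}, for the group of $k$-fold local unitaries.
\end{proof}

\end{document}
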